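\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm2}{Theorem}
\newtheorem{cor2}[thm2]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\D}{\mathrm D^b}
\newcommand{\MM}{\mathrm M}
\newcommand{\h}{\mathfrak h}
\newcommand{\ho}{\mathfrak h^\circ}
\newcommand{\tr}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
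\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Birational motives of varieties of generalized Kummer type]{On the birational motive of hyper-K\"ahler varieties\\ of generalized Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Key words and phrases.} Zero-cycles, hyper-K\"ahler varieties, generalized Kummer type, birational motives, co-algebras, moduli of objects on K3 surfaces}

\begin{abstract}
We prove Vial's conjecture on birational motives for every projective hyper-K\"ahler variety $X$ of generalized Kummer type. If $\dim X=2n$, the birational motive of $X$ is isomorphic, as a co-algebra object, to that of the Hilbert scheme of $n$ points on a K3 surface. In particular $X$ has a point $o$ such that $([x]-[o])^{\times n+1}=0$ for all $x\in X$, and the co-radical filtration on zero-cycles splits. The proof maps a variety covered by $X$ times an abelian fourfold to a moduli space of objects on a K3 surface of Picard rank 16, and applies hard Lefschetz to the additional divisor classes found there.
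\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective complex variety and fix a point $o\in X$. By a theorem of Voevodsky and Voisin, every point $x\in X$ satisfies
\begin{equation}\label{E:nil}
([x]-[o])^{\times k+1}=0\quad\text{in }\CH_0(X^{k+1})
\end{equation}
for $k$ large. Vial \cite{Vi} showed that such relations are governed by the co-algebra structure that the diagonal embedding induces on the birational motive $\ho(X)$: the relation \eqref{E:nil} says that $[x]$ lies in the step $R_k\CH_0(X)$ of the \emph{co-radical filtration}. If $X$ is hyper-K\"ahler of dimension $2n$, the symplectic form prevents \eqref{E:nil} from holding for all $x$ when $k<n$. Our aim is to determine the co-algebra $\ho(X)$, and to prove \eqref{E:nil} for $k=n$, for a whole deformation type of hyper-K\"ahler varieties in each dimension.

\subsection{On zero-cycles on varieties of generalized Kummer type}
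Hyper-K\"ahler varieties are assumed projective. Such a variety is of \emph{$\mathrm{Kum}_n$-type}, $n\geq2$, if it is deformation equivalent to the generalized Kummer variety $K_n(A)$ of an abelian surface $A$.

\subsubsection{Main result}
The following is modelled on K\"unnemann's description of the motive of an abelian variety.

\begin{conj}[{Vial \cite[Conj.~2]{Vi}}]
If $X$ is a hyper-K\"ahler variety of dimension $2n$, then $\ho(X)$ has a direct summand $\ho(X)_{(1)}$ for which the co-induced morphism $\ho(X)\to\Sym^{\leq n}\ho(X)_{(1)}$ is an isomorphism of co-algebra objects.
\end{conj}

Vial proved this for moduli spaces of stable objects on K3 surfaces, for Fano varieties of lines on cubic fourfolds, and for the varieties $K_n(A)$. The latter only form a countable union of hypersurfaces in each four-dimensional moduli space of polarized varieties of $\mathrm{Kum}_n$-type. For a K3 surface $S$, write $\ho(S)=\one\oplus\tr^\circ(S)$, so that $\CH_0(\tr^\circ(S))$ is the group $\CH_0(S)_{\hom}$ of zero-cycles of degree zero.

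\begin{thm2}[\S\ref{S:birat}]\label{T:main}
Let $X$ be any hyper-K\"ahler variety of $\mathrm{Kum}_n$-type. There exist a projective K3 surface $S$, a point $o\in X$ and a map $c:\CH_0(X)\to\CH_0(S)_{\hom}$ induced by a correspondence, such that:
\begin{enumerate}[(a)]
\item $c(o)=0$, and $c(x)^{\times n+1}=0$ in $\CH_0(S^{n+1})$ for all $x\in X$;
\item the rule $x\mapsto(1,c(x),c(x)^{\times2},\dots,c(x)^{\times n})$ defines an isomorphism of co-algebra objects
$$\ho(X)\xrightarrow{\ \sim\ }\Sym^{\leq n}\tr^\circ(S).$$
\end{enumerate}
In particular, Vial's conjecture holds for $X$, and $\ho(X)\simeq\ho(\Hilb^n(S))$ as co-algebra objects.
\end{thm2}

\subsubsection{Some consequences}
Theorem~\ref{T:main} equips $\ho(X)$ with a strict unital grading in the sense of \cite{Vi}. This has the following consequences for zero-cycles.

\begin{cor2}[\S\ref{SS:cor}]\label{C:main}
With $X$, $S$, $o$ and $c$ as above:
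\begin{enumerate}[(a)]
\item $([x]-[o])^{\times n+1}=0$ in $\CH_0(X^{n+1})$ for all $x\in X$;
\item $X$ has a co-multiplicative birational Chow--K\"unneth decomposition, and the induced grading $\CH_0(X)\simeq\bigoplus_{k\leq n}\CH_0(\Sym^k\tr^\circ(S))$ splits the co-radical filtration;
\item $([x]-[o])^{\times k+1}=0$ if and only if $c(x)^{\times k+1}=0$;
\item two points $x,y\in X$ are rationally equivalent if and only if $c(x)=c(y)$.
\end{enumerate}
\end{cor2}

The exponent in (a) is optimal. Item (b) is \cite[Conj.~4.4]{Vi}, the form that Beauville's splitting principle takes for zero-cycles, and (d) is predicted by Voisin \cite[Conj.~2.11]{Vo}.

\subsubsection{The strategy of proof}
By specialization it suffices to treat a very general polarized $X$. We first show that the Chow motive of such an $X$ is generated by an abelian fourfold (Theorem~\ref{T:abelian}). This gives the isomorphism of Theorem~\ref{T:main}(b) as an isomorphism of objects. The main point is its compatibility with the diagonal, which is equivalent to the relation $c(x)^{\times n+1}=0$, as is also noted in \cite[\S8]{GM}. For $K_n(A)$ this relation comes from the multiplication maps of $A$. These maps do not deform.

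We use instead an \'etale quotient $M$ of $X\times J$, with $J$ an abelian fourfold. A blow-up $Y$ of $M$ maps to a moduli space $W$ of stable objects on a K3 surface $S$ of Picard rank 16, and $\dim Y=\frac12\dim W+1$. The space $W$ carries a 16-dimensional space of divisor classes whose pull-backs to $Y$ are supported on the exceptional divisors. The following theorem exploits this. In it, $\tr\subset\h(S)$ is the transcendental motive, $\lambda_W:\tr\to\h(W)$ is induced by the universal family, and \emph{general} is meant in the sense of Definition~\ref{D:general}.

\begin{thm2}[\S\ref{SS:proof-lef}]\label{T:lef}
Let $S$ be a K3 surface with general transcendental Hodge structure. Let $W=\MM_\sigma(w)$ be a moduli space of stable objects on $S$, with $w$ primitive, $w^2>0$ and $\sigma$ generic, and let $2N=\dim W$. Let $g:Y\to W$ be a morphism from a smooth projective variety of dimension $N+1$. Assume that there are pairwise disjoint prime divisors $E_j\subset Y$ and a negative definite subspace $L\subset\CH^1(W)$ of dimension at least $4$ with $g^*L\subset\sum_j\Q[E_j]$. Then
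$$\int_Y(g^*\lambda_W)^k:\ \tr^{\otimes k}\longrightarrow\one(-N-1)$$
is zero, as a morphism of Chow motives, for all $k>N+1$.
\end{thm2}

We then remove the factor $J$ from these relations and deduce Theorem~\ref{T:main}(a) by duality.

\subsection{Further remarks}

\subsubsection{Relation to earlier work}
The splitting of $\CH_0(K_n(A))$ is due to Lin \cite{Lin}. Zero-cycles on moduli spaces of sheaves on possibly twisted abelian and K3 surfaces are studied in \cite{CLZ,MPP,Maz}; these varieties have Picard rank at least two. For arbitrary varieties of generalized Kummer type, Floccari--Fu \cite{FF2} and Wen--Wen \cite{WW} recently proved the Hodge conjecture by describing the \emph{homological} motive, and \cite{FF1} proves Beauville's weak splitting conjecture in dimension six. To our knowledge, Vial's conjecture was not known in the literature for any locally complete family of $\mathrm{Kum}_n$-type.

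Several tools in \S\S\ref{S:deform}--\ref{S:abelian} are borrowed. The idea of reaching general varieties of $\mathrm{Kum}_n$-type through equivariant categories of K3 surfaces is due to Bayer--Perry--Pertusi--Zhao (see the survey \cite{BMS}, and also \cite{BO}); we prove the local version that we need. The formula for the diagonal is Markman's \cite{Ma1}, and its use for motives follows Marian--Zhao \cite{MZ} and B\"ulles \cite{Bu}. Fourier--Mukai kernels on generalized Kummer varieties appear in \cite{Mag}, and such kernels are deformed in \cite{DWZ}, following Markman \cite{Ma3}. The arguments specific to this paper are those of \S\S\ref{S:lef}--\ref{S:birat}.

\subsubsection{The filtration of Voisin}
Vial also conjectures \cite[Conj.~1]{Vi} that $R_k\CH_0(X)$ is the $k$-th step of Voisin's filtration by dimension of orbits. Corollary~\ref{C:main}(a) is the case $k=n$. We do not prove the cases $k<n$, which involve the existence of constant-cycle subvarieties.

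\subsection{Organization of the paper}
In \S\ref{S:prelim} we collect facts on motives. In \S\ref{S:deform} we construct $M$, $W$ and $g$, and in \S\ref{S:abelian} we show that the motives involved come from an abelian fourfold. Theorem~\ref{T:lef} is proved in \S\ref{S:lef}, and Theorem~\ref{T:main} in \S\ref{S:birat}.

\subsection{Notation and Conventions}
We work over $\C$, with rational coefficients. The Chow motive $\h(Y)$ is contravariant. It is an algebra object, with trace $\int_Y:\h(Y)\to\one(-\dim Y)$. For $\lambda:R\to\h(Y)$, we write $\lambda^k:R^{\otimes k}\to\h(Y)$ for the $k$-fold product. Birational motives are covariant, as in \cite{Vi}. There is thus a contravariant functor $R\mapsto R^\circ$ on effective motives, with $\h(Y)^\circ=\ho(Y)$ and $R(-1)^\circ=0$. A morphism of birational motives is determined by its action on zero-cycles \cite[Lem.~2.1]{Vi}.

Universal families may be twisted. We view them on $\mu_r$-gerbes, which have the same rational Chow ring as their base, so that Chern characters are defined. Stability conditions on K3 surfaces lie in Bridgeland's distinguished component. For a family of objects of class $w$, $\theta$ denotes the Mukai homomorphism on $w^\perp$. Throughout, $m=n+1$.

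\section{On motives of K3 surfaces and of abelian fourfolds of Weil type}\label{S:prelim}

\subsection{Families of zero-cycles on a K3 surface}
Let $S$ be a K3 surface with Beauville--Voisin class $o_S$, and let $\tr\subset\h(S)$ be its transcendental motive, defined using $o_S$. We have $\tr^\vee=\tr(2)$, and the birational motive of $\tr$ is $\tr^\circ(S)$. If $Y$ is smooth and projective, a morphism $\lambda:\tr\to\h(Y)$ is a cycle on $Y\times S$. Its fibres define a function $c:Y\to\CH_0(S)_{\hom}$, and $(\lambda^k)^\circ$ sends $y$ to $c(y)^{\times k}$.

\begin{lem}\label{L:t}
The morphism $\lambda$ is determined by the restriction of $c$ to any dense open subset of $Y$. Consequently $\Hom(\tr,R)=\Hom(R^\circ,\tr^\circ)$ for every effective motive $R$.
\end{lem}

\begin{proof}
If $c$ vanishes generically, then by Bloch--Srinivas $\lambda$ is pushed forward from a divisor class on $D\times S$, where $D$ resolves a divisor of $Y$. Since $\HH^1(S)=0$, this class is a sum of pull-backs from the two factors. Such cycles are killed by the projector onto $\tr$.
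\end{proof}

For $E\in\D(S)$, set $c(E):=\ch_2(E)-\deg(\ch_2(E))\,o_S$. A family of objects $E_y$ parametrized by $Y$ defines a morphism $\lambda_Y:\tr\to\h(Y)$ with function $y\mapsto c(E_y)$. Derived equivalences between K3 surfaces of Picard rank at least two preserve the Beauville--Voisin ring \cite{Hu1}. So an equivalence or anti-equivalence $\Phi:\D(S)\to\D(S')$ induces an isomorphism $\tr(S)\simeq\tr(S')$ under which $c(E)$ corresponds to $c(\Phi E)$.

\subsection{The category $\cC_T$}

\begin{defn}\label{D:general}
A polarized rational Hodge structure $T$ of K3 type is \emph{general} if its quadratic space is $U^{\oplus2}\oplus\langle-a,-b\rangle$ for some positive integers $a,b$, and its Hodge group is $\mathrm{SO}(T)$.
\end{defn}

For instance, the transcendental part $T(X)\subset\HH^2(X)$ is general if $X$ is a very general polarized variety of $\mathrm{Kum}_n$-type. We use three facts about a general $T$.
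\begin{itemize}
\item The Kuga--Satake variety of $T$ is isogenous to $J_T^4$, where $J_T$ is a simple abelian fourfold of Weil type with discriminant $1$ \cite{Lo}. Over $\C$ its Hodge group is $\mathrm{SL}_4$, acting on $\HH^1(J_T)$ as the sum of the standard representation and its dual. Up to isogeny, $J_T$ depends only on the Hodge structure $T$.
\item An abelian fourfold $J$ with $T\subset\HH^2(J)$ is isogenous to $J_T$. This is the universal property of the Kuga--Satake construction \cite{vGV}.
\item The Hodge conjecture holds for all powers of $J_T$; see \cite{Ma2} and \cite[Thm.~1.3]{Fl}.
\end{itemize}
Let $\cC_T$ be the category of Chow motives that are direct summands of sums of Tate twists of the $\h(J_T^k)$. Its objects are finite-dimensional \cite{Ki}. So the Hodge realization on $\cC_T$ is full and conservative, and idempotents lift. In particular, a morphism of $\cC_T$ that is injective in cohomology is split injective.

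\begin{lem}\label{L:birat-iso}
Let $f:R\to R'$ be a morphism of effective motives in $\cC_T$. If $f$ is bijective on $\HH^{*,0}$, then $f^\circ$ is an isomorphism.
\end{lem}

\begin{proof}
Write $R=R_1\oplus R_2$, where $R_1$ collects the simple Hodge structures with $\HH^{*,0}\neq0$, and likewise $R'=R_1'\oplus R_2'$. The component $R_1\to R_1'$ of $f$ is bijective in cohomology, hence an isomorphism. It remains to see that $R_2^\circ=0$; the same argument applies to $R_2'$.

The representation of $\mathrm{SL}_4$ with highest weight $a\omega_1+b\omega_2+c\omega_3$ has Hodge level $\ell=a+2b+c$, and it occurs in $\HH^1(J_T)^{\otimes\ell}$. So a simple constituent of $\HH^i(R_2)$ of level $\ell$ is a summand of $\HH^1(J_T)^{\otimes\ell}(-\frac{i-\ell}2)$, and here $\ell<i$. Thus $R_2\simeq R_3(-1)$ with $R_3$ effective.
\end{proof}

We say that a cycle on $Y\times Y'$ \emph{factors through $\cC_T$} if each of its homogeneous components, seen as a morphism of motives, factors through an object of $\cC_T$. Such cycles include the pull-backs from $Y$ and $Y'$. They are stable under composition with arbitrary correspondences, and under intersection product because $\cC_T$ is stable under $\otimes$. If $\Delta_Y$ factors through $\cC_T$, then $\h(Y)\in\cC_T$.

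\section{Varieties of generalized Kummer type and moduli of objects on K3 surfaces}\label{S:deform}

In this section we fix a deformation class of polarized varieties of $\mathrm{Kum}_n$-type. By \cite{MP} it contains a pair $(K_n(A),h)$, with $A$ an abelian surface. We construct the varieties $M$ and $W$ of the introduction for small deformations of this pair.

\subsection{The special fibre}\label{SS:special}
Let $v=(1,0,-m)$ and identify $\HH^2(K_n(A))$ with $v^\perp\subset\HH^{\mathrm{ev}}(A)$. The plane $\Pi=\langle v,h\rangle$ is positive definite. By Yoshioka's description of the ample cone \cite{Yo}, there is a $v$-generic stability condition $\sigma_A$ with moduli space
$$M_0=\Hilb^m(A)\times\widehat A$$
whose associated ample class is a multiple of $\theta(h)$. The walls for $v$ depend only on this class, so we may take the central charge of $\sigma_A$ in $\Pi\otimes\C$.

Let $\iota=(-1)^*$ and let $S_0$ be the Kummer surface of $A$, so that $\D(S_0)=\D([A/\pm1])$. Twisting by the sign character defines a symplectic involution $\tau$ of $\D(S_0)$. Its equivariant category is $\D(A)$ \cite{El}, and the forgetful functor is
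$$I:\D(A)\to\D(S_0),\qquad F\mapsto F\oplus\iota F.$$
On rational Mukai lattices, $I$ doubles the pairing and has image the $\tau$-invariant part. The orthogonal complement $L$ of the image is algebraic and negative definite of rank 16. The class $w:=I(v)$ is primitive, since it pairs to $\pm1$ with a linearized skyscraper sheaf at the origin. We have $w^2=4m$. Let $\Lambda$ be the primitive sublattice spanned by $I(\Pi)$ and $L$. It has signature $(2,16)$, and its rational orthogonal complement is $T:=I(\Pi^\perp)$, of rank $6$.

By \cite{MMS}, $\sigma_A$ induces a stability condition $\sigma$ on $S_0$, for which an equivariant complex is semistable if and only if the underlying complex on $A$ is. Let $F\in M_0$. If $F\not\simeq\iota F$, then $IF$ is $\sigma$-stable. Otherwise $IF=E'\oplus E''$, where $E'$ and $E''=\tau E'$ are $\sigma$-stable. Their classes are distinct, because $w$ is primitive.

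Choose $\sigma_+$ close to $\sigma$, with very general central charge in $\Lambda\otimes\C$. The stable objects above remain stable. We label $E'$ and $E''$ so that $E''$ has the smaller $\sigma_+$-phase. Then every non-split extension of $E'$ by $E''$ is $\sigma_+$-stable \cite[Lem.~9.3]{BM2}.

\subsection{Deforming the category}
An even indefinite lattice splits off a hyperbolic plane as soon as its rank exceeds the length of its discriminant group by at least three \cite[Cor.~1.13.5]{Ni}. So $\Lambda$ contains isotropic vectors $e,f$ with $(e,f)=1$.

The condition $\sigma_+$ is $e$-generic. Indeed, a class $x$ whose charge is aligned with that of $e$ has the form $(x,f)e+y$, with $y\in T$ integral and algebraic. If $x^2\geq-2$ and $y\neq0$, then $y$ is a $(-2)$-class of charge zero, which is impossible. We replace $S_0$ by its Fourier--Mukai partner $\MM_{\sigma_+}(e)$. Then $\Lambda=\HH^0\oplus\Lambda'\oplus\HH^4$ with $\Lambda'\subset\mathrm{NS}(S_0)$, and up to the usual group action $\sigma_+$ is a geometric stability condition $\sigma_{\omega,\beta}$ with $\omega,\beta\in\Lambda'\otimes\mathbb R$; cf.\ \cite[Lem.~7.3]{BM1}.

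Let $\mathcal S\to B$ be a smooth projective family of $\Lambda'$-polarized K3 surfaces which is universal at a point $0$ with fibre $S_0$. Thus $B$ is smooth of dimension $4$. We freely replace $B$ by \'etale neighbourhoods of $0$. Two structures extend over $B$.

First, $\sigma_+$ extends to a stability condition over $B$ in the sense of \cite{BLMNPS}; in particular, $\sigma_+$-stability is open in families. Near the large volume limit this is \cite[Thm.~1.3]{BLMNPS}. We then follow the path $\sigma_{s\omega,\beta}$, $s\geq1$, using the deformation theorem \cite[Thm.~22.2]{BLMNPS}. The support property holds uniformly on compact parts of the path. Indeed, the class of a stable object on any fibre projects to a vector of $\Lambda^\vee$ of square at least $-2$, and no non-zero vector of $\Lambda^\vee$ has charge zero.

Second, the action of $\tau$ extends. The class of its kernel stays Hodge, since $\tau$ preserves $\Lambda$ and fixes $T$. The kernel is semiregular, since its $\Ext^2$ is $\mathrm{HH}^2(S_0)$, which acts faithfully on Hochschild homology. So it deforms; see e.g.\ \cite{Pe}. As $\mathrm{HH}^1(S_0)=0$, the deformation is an involution, and the action of $\Z/2$ extends by \cite[\S3.2.3]{BP}.

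Let $\cA$ be the equivariant category. It is smooth and proper over $B$, its fibres $\cA_t$ are $2$-Calabi--Yau, and $\cA_0=\D(A)$. We still write $I$ for the forgetful functor and $\iota$ for the twist by the sign character, so that $I\circ\iota=I$.

\subsection{Deforming the moduli space}\label{SS:M}
Simple objects of $\cA$ are parametrized by an algebraic space over $B$ \cite{TV}, and this space is smooth over $B$ along $M_0$. Indeed, the obstructions to deforming $F$ lie in the line $\Ext^2(F,F)=\Ext^2(IF,IF)^\tau$, on which the trace to $\HH^2(\mathcal O_{S_0})$ is injective. The trace of an obstruction is the obstruction to deforming $\det IF$, and this vanishes because $c_1(IF)\in\Lambda'$.

Hence, over a small ball $\Delta\subset B$ around $0$, the variety $M_0$ extends to a smooth proper family $(M_t)_{t\in\Delta}$ of moduli spaces of simple objects of $\cA_t$. The determinant class attached to $I(h)$ is ample on $M_0$. So the $M_t$ are projective, and their universal families are algebraic by GAGA. We shrink $\Delta$ whenever needed. In particular we may assume
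\begin{equation}\label{E:hom}
\Hom(F,F')=0\quad\text{for distinct points }F,F'\in M_t.
\end{equation}
Away from the diagonal this follows from the case $t=0$ by semicontinuity. Near the diagonal, a non-zero morphism is close to a multiple of the identity, hence is an isomorphism.

The involution $\iota$ acts on $M_t$, by $-1$ on $\HH^1(M_t)$, and its fixed loci $Z_t$ form a smooth family. Choose a section of $(Z_t)$ through a point of $K_n(A)$, and let $X_t$ be the fibre of the Albanese map of $M_t$ through this section. The $X_t$ form a polarized deformation of $(K_n(A),h)$. As $M_t$ has trivial canonical bundle, $J_t:=\mathrm{Aut}^0(M_t)$ is an abelian fourfold, and its action gives an \'etale cover
$$\mu:X_t\times J_t\to M_t,\qquad\text{with}\quad\iota\circ\mu=\mu\circ(\iota\times[-1]).$$
The Galois group $\Gamma\simeq(\Z/m)^4$ acts on $J_t$ by translations. Its action on $X_t$ deforms the action of $A[m]$ on $K_n(A)$.

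Let $T_t$ be the space $T$ with the Hodge structure coming from $S_t$. We call $t$ \emph{general} if $T_t$ is general. This holds for very general $t$. For such $t$, the algebraic Mukai lattice of $S_t$ is $\Lambda$, and $T(S_t)=T_t$. The family of the objects $IF$ then defines an $\iota$-invariant morphism $\lambda_M:\tr(S_t)\to\h(M_t)$. We denote its restriction to $X_t$ by $\lambda_X$.

\begin{prop}\label{P:periods}
The $X_t$ fill an open subset of the deformation space of $(K_n(A),h)$. For $t$ general, $\lambda_X$ induces a similitude $T_t\simeq T(X_t)$, the morphism $\lambda_M$ sends the $2$-form of $S_t$ to a form which is symplectic on the orbits of $J_t$, and $J_t$ is isogenous to $J_{T_t}$.
\end{prop}

\begin{proof}
The Mukai homomorphism $T_t\to\HH^2(M_t)$ is a morphism of variations of Hodge structure. At $t=0$ it sends $I(y)$ to $2\theta(y)$. So its restriction to $X_t$ is a similitude onto $h^\perp$, and the first two claims follow from the local Torelli theorem. It sends the $2$-form to a symplectic form on $M_0$, hence on $M_t$. The pull-back of this form to $X_t\times J_t$ is a sum of forms on the two factors, and both must be symplectic. In particular $T_t\subset\HH^2(J_t)$.
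\end{proof}

\subsection{The morphism to a moduli space on the K3 surface}
For $t$ general, $\sigma_+$ is generic for every primitive class on $S_t$. So $W_t:=\MM_{\sigma_+}(w)$ is a hyper-K\"ahler variety \cite{BM1}, and
$$\dim W_t=2N,\qquad\dim M_t=N+1,\qquad\text{where }N=2n+3.$$
Let $Y_t$ be the blow-up of $M_t$ along $Z_t$. Its exceptional divisors $E_j$ are pairwise disjoint.

\begin{prop}\label{P:g}
For $t$ general, the rule $F\mapsto IF$ on $M_t\setminus Z_t$ extends to a morphism $g:Y_t\to W_t$, and $g^*\theta(L)\subset\sum_j\Q[E_j]$ in $\CH^1(Y_t)$. Moreover, $X_t$ contains a point $F$ with $c(IF)=0$.
\end{prop}

\begin{proof}
We first work over all of $\Delta$. Along $Z_t$ the family $IF$ splits as $E'\oplus E''$, the two summands being distinguished by their classes. At such a point,
$$\Ext^1(F,F)=\Ext^1(IF,IF)^\tau\simeq\Ext^1(E',E')\oplus\Ext^1(E',E''),$$
and this is the decomposition into the tangent and normal spaces of $Z_t$. Pull the family $IF$ back to $Y_t$ and take the homotopy fibre of its projection to the objects $E''$ along the divisors $E_j$. At a point of $E_j$, the new family is the extension of $E'$ by $E''$ given by the corresponding normal direction. For $t=0$ all its members are $\sigma_+$-stable by \S\ref{SS:special}. By openness this holds for all $t\in\Delta$, and we obtain $g$.

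Let $D\in L$. As $D$ is orthogonal to the image of $I$, its Mukai class for the new family vanishes in $\HH^2(M_0\setminus Z_0)$. So it is a combination of the $[E_j]$ in $\HH^2(Y_0)$, and hence in $\HH^2(Y_t)$. The difference between $g^*\theta(D)$ and this combination is an $\iota$-invariant element of $\mathrm{Pic}^0(Y_t)\otimes\Q$, so it is zero.

Finally, let $Z$ be a component of $Z_t$ meeting $X_t$. It lies in $X_t$, since $\iota$ acts by $-1$ on the Albanese variety. The class $u$ of $E'$ along $Z$ is primitive, because $u+\tau u=w$. The map $Z\to\MM_{\sigma_+}(u)$, $F\mapsto E'$, is \'etale and proper, hence surjective. Its target contains an object with $c(E')=0$ \cite{SYZ,Hu1}. Then $c(\tau E')=0$ as well.
\end{proof}

\section{The Chow motive of a very general variety of generalized Kummer type}\label{S:abelian}

The aim of this section is to show that $\h(X)\in\cC_{T(X)}$ for $X$ very general. We treat the $\Gamma$-invariant part first.

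\subsection{The invariant part}

\begin{prop}\label{P:invariant}
For $t\in\Delta$ general, $\h(S_t)$ and $\h(X_t)^\Gamma$ belong to $\cC_{T_t}$.
\end{prop}

\begin{proof}
The autoequivalences of $\cA$ form a group algebraic space over $B$. Its fibre at $t$ is smooth with Lie algebra $\mathrm{HH}^1(\cA_t)$. The involution $\iota$ splits the Hochschild complex of $\cA$ into two perfect complexes on $B$. At $t=0$ one has only even cohomology and the other only odd cohomology. So $\dim\mathrm{HH}^1(\cA_t)=4$ near $0$. A group space with smooth fibres of constant dimension over a reduced base is smooth along the identity components (SGA~3, VI$_B$, 4.4). Hence $A\times\widehat A=\mathrm{Aut}^0(\cA_0)$ extends to a smooth proper family of groups $J'_t$. The action of $J'_t$ on $M_t$ has finite stabilizers, as it does for $t=0$. So $J'_t$ is isogenous to $J_t$.

The universal kernel defines a functor
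$$\D(J'_t,\alpha)\longrightarrow\mathrm{Fun}(\cA_t,\cA_t),$$
where $\alpha$ is a Brauer class. For $t=0$ this is Orlov's equivalence $\D(A\times\widehat A)\simeq\D(A\times A)$ \cite{Or}. It is therefore an equivalence for all small $t$, because the cones of the adjunction morphisms have closed support.

Fix $G\in M_t$. For $F\in\cA_t$, let $U_F\in\D(J'_t,\alpha)$ correspond to the functor $\RHom(G,-)\otimes F$. Then
$$\RHom(U_F,U_{F'})\simeq\RHom(F,F')\otimes\RHom(G,G),$$
and this holds in families. We have $\chi(G,G)=-2m\neq0$. So Grothendieck--Riemann--Roch along $J'_t$ gives:
\begin{quote}
$(*)$ For families $F$, $F'$ of objects of $\cA_t$ parametrized by smooth projective varieties $P$, $P'$, the cycle $\ch\RHom(F,F')$ on $P\times P'$ factors through $\cC_{T_t}$.
\end{quote}

Apply $(*)$ to the equivariant objects $\mathcal O_s\oplus\tau\mathcal O_s$, $s\in S_t$. Up to an even shift, the resulting complex on $S_t\times S_t$ is the kernel of $\mathrm{id}\oplus\tau$. A symplectic autoequivalence of a K3 surface of Picard rank at least three acts trivially on $\CH_0(S_t)_{\hom}$ \cite{LYZ,CL}. By Lemma~\ref{L:t}, the second Chern character of this kernel acts on $\tr(S_t)$ as $2$. Hence $\h(S_t)\in\cC_{T_t}$.

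Next apply $(*)$ to the universal family on a Severi--Brauer variety $P\to M_t$ that untwists it. By \eqref{E:hom} and Serre duality, $\Hom(F,F')$ and $\Ext^2(F,F')$ vanish off $P\times_{M_t}P$ and are lines on it. The Kodaira--Spencer map of $M_t$ is bijective. Markman's formula \cite[Thm.~1, Lem.~4]{Ma1}, which holds in Chow groups \cite{MZ}, therefore gives
$$[P\times_{M_t}P]=c_{2m+2}\big(-\RHom(F,F')\big).$$
So $\Delta_{M_t}$ factors through $\cC_{T_t}$. Torsion translations act trivially on $\h(J_t)$, so $\h(M_t)=\h(X_t)^\Gamma\otimes\h(J_t)$, and the proposition follows.
\end{proof}

\begin{cor}\label{C:invariant}
\begin{enumerate}[(a)]
\item If $X$ is very general in a class of polarized varieties of $\mathrm{Kum}_n$-type, then $\h(X)^\Gamma\in\cC_{T(X)}$.
\item If $S$ is a K3 surface with $T(S)$ general, then $\h(S)\in\cC_{T(S)}$.
\end{enumerate}
\end{cor}

\begin{proof}
The assertion in (a) is witnessed by algebraic data: an abelian fourfold $J$, a correspondence embedding $T(X)$ in $\HH^2(J)$, and a factorization of a projector. These data spread from the very general $X_t$ to the very general member of the class.

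For (b), write $T(S)=U^{\oplus2}\oplus\langle-a,-b\rangle$. Run \S\ref{S:deform} with $m=4a$ and $h^2=2b$. Then $T$ is isometric to $T(S)$. The orbits of $\mathrm O(T)$ are dense in the period domain, so $T(S)$ is Hodge isometric to some $T_t$. By Witt's theorem $S$ and $S_t$ are isogenous, and isogenous K3 surfaces have isomorphic Chow motives \cite{Hu2}.
\end{proof}

\subsection{A Fourier--Mukai transform}
Let $K=K_n(A)$, $K'=K_n(\widehat A)$ and $\Gamma'=\widehat A[m]$. Let $A^m_0\subset A^m$ be the kernel of the sum map. Its dual is $\widehat A^m_0/\Gamma'$. The Bridgeland--King--Reid--Haiman equivalence (see \cite{Me} for generalized Kummer varieties) and the Poincar\'e bundle give
$$\D(K)\simeq\D([A^m_0/\mathfrak S_m])\simeq\D([\widehat A^m_0/\mathfrak S_m\times\Gamma'])\simeq\D([K'/\Gamma']).$$
The kernel $\mathcal E$ of this equivalence is the $\mathfrak S_m$-invariant part of the push-forward of the Poincar\'e bundle from the product of the two isospectral varieties. These are finite and flat over $K$ and $K'$. So $\mathcal E$ is a $\Gamma'$-equivariant vector bundle on $K\times K'$. The group $\Gamma'$ acts trivially on $\HH^2(K')$, so it acts on all deformations of $K'$.

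\begin{lem}\label{L:FM}
The equivariant projective bundle $\mathbb P(\mathcal E)$ deforms over a smooth germ $\Sigma\subset\mathrm{Def}(K)\times\mathrm{Def}(K')$ that is \'etale over both factors. For $(X,X')\in\Sigma$, there is a flat rational Hodge similitude $\HH^2(X)\simeq\HH^2(X')$.
\end{lem}

\begin{proof}
We have $\Ext^i(\mathcal E,\mathcal E)^{\Gamma'}=\mathrm{HH}^i(K)$, which has dimension $0$ for $i=1$ and $7$ for $i=2$. So for the traceless endomorphisms, $\HH^1(\mathcal End_0\,\mathcal E)^{\Gamma'}=0$ and $\dim\HH^2(\mathcal End_0\,\mathcal E)^{\Gamma'}=5$. By Kuranishi theory, $\mathbb P(\mathcal E)$ deforms over a subspace $\Sigma$ cut out by five equations, with linear part
$$\HH^1(T_K)\oplus\HH^1(T_{K'})\longrightarrow\HH^2(\mathcal End_0\,\mathcal E)^{\Gamma'}$$
given by contraction with the Atiyah class. Both summands have dimension $5$, so it suffices to show that the map is injective on each.

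Suppose $\xi\in\HH^1(T_{K'})$ is in the kernel. Then $\xi$ acts on $\mathcal E$ as $\eta+\eta'$, with $\eta\in\HH^2(\mathcal O_K)$ and $\eta'\in\HH^2(\mathcal O_{K'})$. Restricting to $K\times\{y\}$ and taking the trace gives $\eta=0$. So the class $\xi-\eta'\in\mathrm{HH}^2([K'/\Gamma'])$ kills the kernel of an equivalence, and $\xi=0$. The other summand is treated in the same way.

The component $\varphi\in\HH^2(K)\otimes\HH^2(K')$ of $c_2(\mathcal End\,\mathcal E)$ stays Hodge along $\Sigma$. Its part in $\HH^{0,2}(K)\otimes\HH^{2,0}(K')$ is, up to a non-zero scalar, the $2$-form
$$\wedge^2T_yK'\to\Ext^2(\mathcal E_y,\mathcal E_y)\xrightarrow{\mathrm{tr}}\HH^2(\mathcal O_K).$$
If $y$ has trivial stabilizer, the first map is bijective. The trace is surjective, so $\varphi\neq0$. At a very general point of $\Sigma$ both Hodge structures $\HH^2$ are simple, with only scalar endomorphisms. Hence $\varphi$ defines a similitude.
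\end{proof}

\begin{thm}\label{T:abelian}
If $X$ is very general in a class of polarized varieties of $\mathrm{Kum}_n$-type, then $\h(X)\in\cC_{T(X)}$.
\end{thm}

\begin{proof}
We use induction on $n$. By spreading out, we may take $X$ to be a very general small deformation of $(K_n(A),h)$. Let $(X,X')\in\Sigma$ and write $\cC=\cC_{T(X)}$. By Lemma~\ref{L:FM}, $X'$ is very general in a polarized class and $T(X')\simeq T(X)$. So $\h(X')^{\Gamma'}\in\cC$ by Corollary~\ref{C:invariant}(a).

Let $\gamma\in\Gamma'$ have order $d>1$. A $\gamma$-invariant subscheme of $\widehat A$ is pulled back from $\widehat A/\langle\gamma\rangle$, so the fixed locus of $\gamma$ on $K'$ is a disjoint union of copies of $K_{m/d-1}(\widehat A/\langle\gamma\rangle)$. Hence a component $Q$ of its fixed locus on $X'$ is a point, a K3 surface, or of $\mathrm{Kum}_k$-type with $k<n$. In the last two cases restriction gives $T(X')\simeq T(Q)$, and in the last case $Q$ is therefore very general in its class. By Corollary~\ref{C:invariant}(b) and induction, $\h(Q)\in\cC$.

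The deformed projective bundle comes from a twisted equivariant bundle $\mathcal E$ on $X\times X'$. Its gerbe is a product of gerbes on $X$ and on $[X'/\Gamma']$, as $X$ is simply connected. Full faithfulness is an open condition, so
$$\mathcal O_{\Delta_X}\simeq\big(Rp_{13*}(p_{12}^*\mathcal E^\vee\otimes p_{32}^*\mathcal E)\big)^{\Gamma'}[2n],$$
where the $p_{ij}$ are the projections of $X\times X'\times X$. The Chern character of the right-hand side is the average over $\gamma\in\Gamma'$ of the equivariant Chern characters at $\gamma$.

The term $\gamma=1$ factors through Tate twists of $\h(X')^{\Gamma'}$, since $\ch(\mathcal E)$ is invariant. Let $\gamma\neq1$. As $X\times Q$ is simply connected, $\gamma$ lifts to an automorphism of finite order of $\mathcal E|_{X\times Q}$. By the Lefschetz--Riemann--Roch formula \cite{BFQ}, the term of $\gamma$ is a sum of cycles $p_{13*}(p_{12}^*a\cdot p_2^*b\cdot p_{32}^*a')$, with $a,a'\in\CH^*(X\times Q)_\C$ and $b\in\CH^*(Q)_\C$. These factor through Tate twists of $\h(Q)$. So $\Delta_X$ is a complex, hence a rational, linear combination of cycles that factor through $\cC$.
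\end{proof}

\section{Lefschetz modules and moduli spaces of objects on K3 surfaces}\label{S:lef}

In this section we prove Theorem~\ref{T:lef}. We fix a K3 surface $S$ with $T=T(S)$ general, so that $\h(S)\in\cC_T$ by Corollary~\ref{C:invariant}(b). Its algebraic Mukai lattice $\Lambda$ has rank 18.

\subsection{Lefschetz modules}
Let $V$ be a rational vector space with a non-zero quadratic form. A \emph{$V$-module} is a Chow motive $R$ with morphisms $e_\tr:\tr\otimes R\to R$ and $e_D:R\to R(1)$, the latter linear in $D\in V$. Tensor products and duals are formed as for representations of a Lie algebra. If $W=\MM_\sigma(w)$ and $V\subset w^\perp\subset\Lambda_\Q$, then multiplication by $\lambda_W$ and by $\theta(D)$ makes $\h(W)$ a $V$-module.

\begin{defn}
A $V$-module $R\in\cC_T$ is \emph{Lefschetz of centre $\nu$} if it has a finite decomposition $R=\bigoplus R^i$, with $\HH^*(R^i)=\HH^i(R)$, such that:
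\begin{enumerate}[(a)]
\item $e_\tr$ and the $e_D$ are homogeneous of degree $2$;
\item $e_D^j:\HH^{\nu-j}(R)\to\HH^{\nu+j}(R)$ is bijective for all $j\geq0$ and all non-isotropic $D\in V$.
\end{enumerate}
A cycle on $R$ has \emph{weight $\geq i$} if its components in $\CH^*(R^{i'})$ vanish for $i'<i$.
\end{defn}

For a hyper-K\"ahler variety $W$, condition (b) always holds with $\nu=\dim W$. Lefschetz modules are stable under twists, duals and tensor products, and under direct sums with a common centre.

\begin{lem}\label{L:weight}
Let $R$ be Lefschetz of centre $\nu$.
\begin{enumerate}[(a)]
\item Let $D$ be non-isotropic and let $i\leq\nu$. If $e_Dz$ has weight $\geq i+2$, then $z$ has weight $\geq i$.
\item Every direct summand of the $V$-module $R$ is Lefschetz of centre $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i'<\nu$, the morphism $e_D:R^{i'}\to R^{i'+2}(1)$ is injective in cohomology, hence split injective. This gives (a).

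Let $p$ be a projector of the $V$-module $R$. It is a cycle on $R^\vee\otimes R$ killed by the $e_D$. By (a), $p=\sum_{i\geq0}p_i$ with $p_i$ of degree $i$. So $p_0$ is again a projector of $V$-modules. The endomorphism $u=p_0p+(1-p_0)(1-p)$ is unipotent, and $up=p_0u$. Hence the image of $p$ is isomorphic to the image of $p_0$, which is graded.
\end{proof}

\subsection{The motive of a moduli space as a Lefschetz module}

\begin{prop}\label{P:W}
Let $W=\MM_\sigma(w)$ with $w$ primitive, $w^2>0$ and $\sigma$ generic. There is a subspace $V\subset w^\perp$ of codimension at most $2$ for which $\h(W)$ is a Lefschetz $V$-module.
\end{prop}

\begin{proof}
\emph{Step 1: Hilbert schemes.} Let $S'$ be a Fourier--Mukai partner of $S$. We identify $\tr(S')$ with $\tr$ and take $V=\mathrm{NS}(S')_\Q$. The module $\h(S')$ is Lefschetz, by the Beauville--Voisin decomposition of the small diagonal \cite{BV}. By de Cataldo--Migliorini \cite{dCM}, $\h(\Hilb^k(S'))$ is a direct summand of
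$$\bigoplus_{k_1+\dots+k_l=k}\h(S'^l)(l-k).$$
The maps in both directions are given, up to scalars, by the varieties of pairs $((s_i),\xi)$ such that $\xi$ has cycle $\sum k_is_i$. Let the $i$-th factor of $S'^l$ act with multiplicity $k_i$. Then, on resolutions of these varieties, the classes defining the two module structures agree; for $e_\tr$ this is Lemma~\ref{L:t}, up to a global sign that we absorb. By the projection formula the maps are morphisms of modules. So $\h(\Hilb^k(S'))$ is Lefschetz by Lemma~\ref{L:weight}(b).

\emph{Step 2: birational models.} Suppose that an equivalence or anti-equivalence induces a birational map between two moduli spaces. By Rie\ss\ \cite{Ri}, there is an algebra isomorphism between their motives which agrees with the birational map at the generic point. It matches the two morphisms $\lambda$, by Lemma~\ref{L:t} and the remark following it, and it is an isometry on divisor classes.

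Any two generic stability conditions are related in this way \cite[Thm.~1.1]{BM2}. So the proposition does not depend on $\sigma$. Moreover, suppose $w'^2>0$ and $(w',f)=1$ for some isotropic $f\in\Lambda$. Then $\MM(w')$ is related in this way to a Hilbert scheme of points on the K3 surface $\MM(f)$. By Step 1, $\h(\MM(w'))$ is a Lefschetz $V'$-module for a hyperplane $V'\subset w'^\perp$.

\emph{Step 3: the general case.} The lattice $w^\perp\cap\Lambda$ is indefinite of rank $17$, and its discriminant group has length at most $7$. So it contains isotropic vectors $e_1,f$ with $(e_1,f)=1$ \cite{Ni}. Their orthogonal complement in $\Lambda$ is indefinite of rank 16, hence rationally spanned by isotropic vectors. Choose such a vector $e_2$ with $r:=(w,e_2)>w^2/2+1$, and set $e=e_1+e_2$. Then
$$e^2=0,\qquad(w,e)=r,\qquad(e,f)=(w+e,f)=1,$$
and $H=\langle w,e\rangle$ is a primitive hyperbolic sublattice.

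We have $(aw+be)^2=a(aw^2+2br)$. So $H$ contains no $(-2)$-class. Its classes in the closed positive cone have $a\geq0$, and they have $b\geq0$ if $a\leq1$. Choose $\sigma_0$ very general among the stability conditions that align the charges of $w$ and $e$. Then $w$ and $e$ have no strictly $\sigma_0$-semistable objects, and the only decomposition of $w+e$ is into $w$ and $e$. By Step 2 we may take $W=\MM_{\sigma_0}(w)$. The surface $S'=\MM_{\sigma_0}(e)$ is a Fourier--Mukai partner of $S$.

Let $W'$ be the moduli space of class $w+e$ for an adjacent chamber. The non-split extensions between objects of $W$ and of $S'$ form a $\mathbb P^{r-1}$-bundle $p:P\to W\times S'$. It has an embedding $j:P\to W'$, with normal bundle $\Omega_{P/W\times S'}$; this is the centre of a Mukai flop, cf.\ \cite[\S14]{BM2}. By the self-intersection formula,
$$p_*j^*j_*p^*=(-1)^{r-1}r\cdot\mathrm{id}.$$
Let $V'\subset(w+e)^\perp$ be given by Step 2, and put $V=V'\cap H^\perp$. Since $c$ and $\theta(D)$, for $D\in V$, are additive in extensions, $j_*p^*$ and $p_*j^*$ are morphisms of $V$-modules. So $\h(W)\otimes\h(S')$ is a summand of $\h(W')(r-1)$.

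The trivial module $\one$ is a summand of $\h(S')\otimes\h(S')^\vee$, because $\chi(S')=24\neq0$. Therefore $\h(W)$ is a summand of the Lefschetz module $\h(W')(r-1)\otimes\h(S')^\vee$. We conclude by Lemma~\ref{L:weight}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{T:lef}}\label{SS:proof-lef}
Identify $w^\perp$ with $\CH^1(W)$ and take $V$ as in Proposition~\ref{P:W}. The module $\h(W)$ has centre $2N$. The space $L\cap V$ has dimension at least two, and its non-zero vectors are non-isotropic.

For each $j$, there is a non-zero $D_j\in L\cap V$ such that $g^*D_j$ is a combination of the $[E_i]$ with $i\neq j$. These divisors are disjoint from $E_j$, so $D_j\cdot g_*[E_j]=0$. By Lemma~\ref{L:weight}(a), $g_*[E_j]$ has weight $\geq2N$.

Now let $D\in L\cap V$ be non-zero. The cycle $D\cdot g_*[Y]$ is a combination of the $g_*[E_j]$, so it has weight $\geq2N$. By Lemma~\ref{L:weight}(a) again, $g_*[Y]$ has weight $\geq2N-2$. Hence $\lambda_W^k\cdot g_*[Y]$ takes values in the summands of $\h(W)$ of degree at least $2N-2+2k$. For $k>N+1$ this degree exceeds $4N$, and these summands vanish since they have no cohomology. The theorem follows from the projection formula.\qed

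\section{The birational motive of varieties of generalized Kummer type}\label{S:birat}

We now prove Theorem~\ref{T:main}. Until \S\ref{SS:spec} we keep the notation of \S\ref{S:deform}, take $t\in\Delta$ very general and drop it from the notation. By \S\ref{S:abelian}, the motives $\tr$, $\h(X)$ and $\h(J)$ lie in $\cC_T$. Let $c:X\to\CH_0(S)_{\hom}$ be the function of $\lambda_X$. By Proposition~\ref{P:g}, there is a point $o\in X$ with $c(o)=0$.

\subsection{Co-generation}
The holomorphic forms on $X$ are spanned by the powers of the symplectic form. So the morphism $\sum_k\lambda_X^k:\bigoplus_{k\leq n}\Sym^k\tr\to\h(X)$ is bijective on $\HH^{*,0}$. By Lemma~\ref{L:birat-iso}, we obtain an isomorphism of birational motives
\begin{equation}\label{E:iso}
\ho(X)\xrightarrow{\ \sim\ }\Sym^{\leq n}\tr^\circ,\qquad x\mapsto(1,c(x),\dots,c(x)^{\times n}).
\end{equation}

\subsection{Removing the abelian factor}

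\begin{prop}\label{P:integrals}
The morphism $\Psi_j:=\int_X\lambda_X^j:\Sym^j\tr\to\one(-2n)$ vanishes for all $j>2n$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:t}, the pull-back of $\lambda_M$ to $Y$ is $g^*\lambda_W$. So Proposition~\ref{P:g} and Theorem~\ref{T:lef} give
\begin{equation}\label{E:M}
\int_{X\times J}(\mu^*\lambda_M)^{j+4}=0\quad\text{for all }j>2n.
\end{equation}
Also, $\lambda_W^j=0$ for $j>2N$ by Proposition~\ref{P:W}. As $\h(M)\to\h(Y)$ is split injective, $\lambda_M^j$ and $\Psi_j$ vanish for $j$ large.

By Lemma~\ref{L:t} and \eqref{E:iso}, there are unique morphisms $\varphi_k:\tr\to\Sym^k\tr\otimes\h(J)$ such that
$$\mu^*\lambda_M=\lambda_X\otimes1+\sum_{k=0}^n(\lambda_X^k\otimes\mathrm{id})\circ\varphi_k.$$
Let $\h(J)=\bigoplus_{i=0}^8\h^i(J)$ be the Deninger--Murre decomposition, which is multiplicative. The restriction of $\mu^*\lambda_M$ to $X\times\{0\}$ is $\lambda_X$. By uniqueness, the $\varphi_k$ have no component in $\h^0(J)$. Both $\lambda_M$ and $\lambda_X$ are $\iota$-invariant. By uniqueness again, the $\varphi_k$ are invariant under $[-1]$, so they have no component in $\h^1(J)$.

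Suppose the proposition fails, and let $j>2n$ be maximal with $\Psi_j\neq0$. Expand \eqref{E:M}. A term with $i$ factors $\varphi_{k_1},\dots,\varphi_{k_i}$ vanishes if $i\geq5$, since it has degree at least $10$ on $J$. If $i\leq4$, it factors through $\Psi_{j'}$ with $j'=j+4-i+\sum k_l$. By maximality it vanishes unless $i=4$ and all $k_l$ are zero. So \eqref{E:M} reads
$$Q\cdot\Psi_j=0\quad\text{on }\Sym^{j+4}\tr,\qquad\text{where }Q:=\int_J\varphi_0^4.$$
In cohomology, $Q$ is a quartic form on $T$. It is non-zero, because $\varphi_0$ sends the $2$-form of $S$ to a symplectic form on $J$ (Proposition~\ref{P:periods}). Multiplication by $Q$ is thus a morphism $\Sym^j\tr^\vee\to(\Sym^{j+4}\tr^\vee)(-4)$ of $\cC_T$ which is injective in cohomology. It is therefore split injective, and $\Psi_j=0$. This is a contradiction.
\end{proof}

\subsection{The co-algebra structure}

\begin{prop}\label{P:nil}
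We have $c(x)^{\times n+1}=0$ for all $x\in X$, and \eqref{E:iso} is an isomorphism of co-algebra objects.
\end{prop}

\begin{proof}
Let $q\in\CH^2(X)$ be the image under $\lambda_X^2$ of the co-evaluation $\one(-2)\to\tr\otimes\tr$. For $0\leq k\leq n$, the pairing $(\alpha,z)\mapsto\int_X\alpha\cdot q^{n-k}\cdot\lambda_X^k(z)$ and the identification $\tr^\vee=\tr(2)$ define a morphism
$$\rho_k:\h(X)\longrightarrow\Sym^k\tr.$$
In cohomology, Fujiki's relation says that $\int_X\lambda_X(a)^{2n}$ is a non-zero multiple of $(a,a)^n$, for $a\in T$. Applying the Laplacian of $T$ to this identity $n-k$ times shows that $\int_Xq^{n-k}\lambda_X(a)^{2k}$ is a non-zero multiple of $(a,a)^k$. So $\rho_k$ is non-zero on $\HH^{2k,0}(X)$. By Lemma~\ref{L:birat-iso}, $\rho=(\rho_0,\dots,\rho_n)$ induces an isomorphism of birational motives.

The composition $\rho_k\circ\lambda_X^{n+1}$ is a contraction of $\Psi_{3n+1-k}$. It vanishes by Proposition~\ref{P:integrals}, since $3n+1-k>2n$. Hence $(\lambda_X^{n+1})^\circ=0$, which is the first claim.

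The square of \eqref{E:iso} sends the point $(x,x)$ to $\sum_{i,j\leq n}c(x)^{\times i}\otimes c(x)^{\times j}$. The co-multiplication of $\Sym^{\leq n}\tr^\circ$ sends the image of $x$ to the same sum restricted to $i+j\leq n$. These agree by the first claim. The co-units clearly match.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:spec}
Let now $X$ be an arbitrary variety of $\mathrm{Kum}_n$-type, and choose a polarization. Choose a smooth projective family over $\C[[s]]$ with special fibre $X$, whose generic point maps to the generic point of the moduli space. Its geometric generic fibre is isomorphic, as a scheme, to a very general member of the class, for instance to a very general $X_t$. So the theorem holds for it by Proposition~\ref{P:nil}. After a finite extension of $\C((s))$, we may assume that $S$, $o$, the cycle defining $c$ and cycles defining an inverse of \eqref{E:iso} are all defined over that field.

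Inertia acts trivially on $T(S)$, which $c$ embeds in the cohomology of a variety with good reduction. It acts through a finite group on $\mathrm{NS}(S)$. By Kulikov and Persson--Pinkham, after a further extension $S$ has a smooth proper model as an algebraic space; see \cite{LM}. The special fibre is a projective K3 surface.

Specialization of cycles commutes with exterior products and with composition of correspondences, also for algebraic spaces \cite{Ri}. It preserves the class $o_S=c_2(S)/24$. It also preserves the property, for a correspondence, of being supported over a divisor of its source. Both assertions of the theorem are equalities of cycles, possibly modulo correspondences with such support. Hence they hold for $X$.

Finally, $\ho(\Hilb^n(S))\simeq\Sym^{\leq n}\tr^\circ(S)$ as co-algebra objects by \cite[Thm.~5.5]{Vi}.\qed

\subsection{Proof of Corollary~\ref{C:main}}\label{SS:cor}
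The natural grading of $\Sym^{\leq n}\tr^\circ(S)$ is unital and strict, and its unit corresponds to $[o]$ because $c(o)=0$. Its $k$-th piece has transcendental cohomology only in degree $2k$, so the grading is a birational Chow--K\"unneth decomposition. The ascending filtration of a strict grading is the co-radical filtration \cite[Prop.~3]{Vi}. This proves (b). It follows that $[x]\in R_k\CH_0(X)$ if and only if $c(x)^{\times i}=0$ for $k<i\leq n$. Together with Theorem~\ref{T:main}(a), this gives (a) and (c). Item (d) follows from the injectivity of \eqref{E:iso} on zero-cycles.\qed

\end{document}
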